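\documentclass[12pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb,esint}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\wL}{w\text{-}L}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator*{\esssup}{ess\,sup}
\def\epsilon{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Trudinger's equation with measure data]{Uniqueness for Trudinger's parabolic equation with arbitrary measure data}
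\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that for every $1<p<\infty$ and every finite signed measure, Trudinger's equation with measurable coefficients has exactly one solution obtained as a limit of approximations. The proof combines estimates for quotients of solutions with differentiation of measures, and does not use capacities.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the uniqueness of solutions to the problem
\begin{equation}\label{eq:main}
\begin{cases}
\partial_t(|u|^{p-2}u)-\dive\A(x,t,\nabla u)=\mu&\text{in }\Omega\times(-\infty,T),\\
u=0&\text{for }x\in\partial\Omega\text{ and for }t<0,
\end{cases}
\end{equation}
where $\mu$ is a finite signed measure on $\Omega\times[0,T)$. The part of $\mu$ on $\{t=0\}$ is the initial value of $|u|^{p-2}u$. The model case $\A=|\nabla u|^{p-2}\nabla u$ is the equation of Trudinger \cite{Tru}, the evolution equation for the $p$-Laplacian whose solutions may be multiplied by constants.

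With such data the energy may be infinite, and distributional solutions are not unique even for linear elliptic equations \cite{Ser}. Following Boccardo and Gallou\"et \cite{BG}, one therefore works with \emph{solutions obtained as limits of approximations}, or SOLAs. Much is known about their regularity. For instance, Almeida, Harjulehto, H\"ast\"o and Lukkari \cite{AHHL} found the optimal weak Lebesgue spaces for SOLAs to the $p(\cdot)$-Laplace equation. Results of this kind apply to each limit, and leave open whether the limit depends on the approximation.

For elliptic equations this was a long-standing problem, see \cite{DMOP}. It has just been solved by De Filippis, Kuusi and Mingione \cite{DKM} for asymptotically homogeneous operators with $p>2$, and by Hara \cite{Hara} for renormalized solutions of the $p$-Laplace equation. For parabolic equations of $p$-Laplace type, uniqueness is known when the measure does not charge sets of zero parabolic capacity \cite{DPP}. For general measures there are existence and stability results \cite{BN,Pet}, but we know of no published uniqueness theorem with $p\ne2$. In Trudinger's equation changes of sign cause a further difficulty, even when $\mu=0$, because the time derivative degenerates on $\{u=0\}$; see \cite{ALP,AP}.

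Our approach is to compare two approximating sequences $u_1$ and $u_2$ with a third solution $u_3\ge1$, which dominates both. We take two ideas from \cite{DKM}. One is an energy estimate for quotients of solutions, a device which goes back to \cite{DS}. The other is to work at radii where a weighted density is maximal. The rest of the elliptic argument uses Wolff potentials, the capacitary decomposition of measures and the fine theory of superharmonic functions. We replace these by a direct computation of Radon--Nikodym derivatives.

We first construct, in Proposition~\ref{prop:entropy}, smooth convex functions $\Psi_N$ of the three solutions. They approximate $\big||u_1|^{p-2}u_1-|u_2|^{p-2}u_2\big|$, vanish near $\{u_1=u_2=0\}$, and are subsolutions up to the data and a small error. This yields Kato's inequality for weak solutions (Theorem~\ref{thm:kato}). For coefficients independent of time the resulting contraction principle is due to Otto \cite{Otto}.

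We then pass to the limit. Each $\Psi_N$ now solves an equation whose right-hand side is a measure, and in Theorem~\ref{thm:density} we estimate the density of this measure at almost every point. There are two cases. If the data are comparable with $u_3$ at small scales, then the quotients $u_i/u_3$ are nearly independent of $x$, and the chain rule in one variable suffices. Otherwise all three solutions are nearly constant, and the set where they are not is negligible even in comparison with the data.

To state the outcome, we say that $\mu_j\to\mu$ \emph{tightly} if the total variations are bounded, $\mu_j\to\mu$ in $\DD'(\Omega\times(-\infty,T))$, and for each $\epsilon>0$ there is a compact set $K\subset\Omega$ with $|\mu_j|((\Omega\setminus K)\times[0,T))<\epsilon$ for all $j$. Positive and negative parts are allowed to cancel in the limit. A \emph{SOLA} to \eqref{eq:main} is an almost everywhere limit of weak solutions whose data $f_j\in L^\infty$ converge tightly to $\mu$.

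\begin{theorem}\label{thm:main}
Let $1<p<\infty$, let $\Omega\subset\R^n$ be open and bounded, and let $\A$ satisfy \eqref{eq:structure}. For every finite signed Radon measure $\mu$ on $\Omega\times[0,T)$ there is exactly one SOLA $u_\mu$ to \eqref{eq:main}. It solves the equation in the sense of distributions and has the following properties.
\begin{itemize}
\item[(a)] If $\mu_j\to\mu$ tightly, then $|u_{\mu_j}|^{p-2}u_{\mu_j}\to|u_\mu|^{p-2}u_\mu$ and $\A(\cdot,\nabla u_{\mu_j})\to\A(\cdot,\nabla u_\mu)$ in $L^1(\Omega\times(0,T))$.
\item[(b)] For any two measures $\mu,\nu$ and almost every $t\in(0,T)$,
\[
\int_\Omega\big(|u_\mu|^{p-2}u_\mu-|u_\nu|^{p-2}u_\nu\big)_+(x,t)\,dx\le(\mu-\nu)_+(\Omega\times[0,t]).
\]
\item[(c)] With $C=C(n,p,L)$,
\[
\big\||u_\mu|^{p-1}\big\|_{\wL^{\frac{n+p}n}}+\big\||\nabla u_\mu|^{p-1}\big\|_{\wL^{\frac{n+p}{n+p-1}}}\le C|\mu|(\Omega\times[0,T)).
\]
\end{itemize}
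\end{theorem}

Existence and (c) follow by classical truncation arguments; the point of the theorem is uniqueness, together with (a) and (b). The proof depends on the homogeneity of \eqref{eq:main}. It does not cover the equation $\partial_tu-\Delta_pu=\mu$, nor variable exponents. At the end of the paper we show by examples that (c) is sharp and that tightness cannot be omitted.

\section{Notation}

Throughout, $\Omega\subset\R^n$ is open and bounded, $I:=(-\infty,T)$ and $\Omega_T:=\Omega\times(0,T)$. Points of $\R^{n+1}$ are written $z=(x,t)$, and
\[
Q_r(z):=z+(-r,r)^n\times(-r^p,r^p),\qquad Q_r:=Q_r(0).
\]
We set $m:=p-1$, $b(s):=|s|^{p-2}s$ and $T_k(s):=\max\{-k,\min\{s,k\}\}$. The weak Lebesgue quasinorm is $\|g\|_{\wL^q}:=\sup_{\lambda>0}\lambda|\{|g|>\lambda\}|^{1/q}$.

The field $\A(z,\xi)$ is measurable in $z$. For some $L\ge1$, almost every $z$, all $\xi\neq\xi'$ in $\R^n$ and all $\lambda\in\R$ it satisfies
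\begin{equation}\label{eq:structure}
\begin{aligned}
&\A(z,\lambda\xi)=b(\lambda)\A(z,\xi),\\
&|\A(z,\xi)-\A(z,\xi')|\le L(|\xi|+|\xi'|)^{p-2}|\xi-\xi'|,\\
&D(\xi,\xi'):=(\A(z,\xi)-\A(z,\xi'))\cdot(\xi-\xi')\ge L^{-1}(|\xi|+|\xi'|)^{p-2}|\xi-\xi'|^2.
\end{aligned}
\end{equation}
We usually omit $z$. The constants implicit in $\lesssim$ and $\approx$ depend on $n$, $p$, $L$ and on parameters which have been fixed in the statement or proof at hand.

\begin{lemma}\label{lem:algebra}
Let $\xi_1,\xi_2,\xi_3\in\R^n$, $\theta>0$, $|c|\le c_0$ and $p_0:=\min\{p,p'\}$. Then
\begin{itemize}
\item[(a)] $D(\xi_1,\xi_2)\lesssim D(\xi_1,\xi_3)+D(\xi_2,\xi_3)$;
\item[(b)] $|\xi_1-\xi_2|\le\theta|\xi_2|+C_\theta D(\xi_1,\xi_2)^{1/p}$;
\item[(c)] the scalar product of $\A(\xi_1)-\A(\xi_3)+c(\A(\xi_2)-\A(\xi_1))$ with $\xi_1-\xi_3+c(\xi_2-\xi_1)$ is at least $-C_{c_0}|c|^{p_0}D(\xi_1,\xi_2)$.
\end{itemize}
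\end{lemma}

\begin{proof}
Part (a) follows from the standard equivalence $D(\xi,\xi')\approx|V(\xi)-V(\xi')|^2$, where $V(\xi)=|\xi|^{(p-2)/2}\xi$. Part (b) holds because $|\xi_1|+|\xi_2|\approx|\xi_1-\xi_2|$ when $|\xi_1-\xi_2|>\theta|\xi_2|$.

For (c), let $d_k:=|\xi_1-\xi_k|$ and $\omega(d):=(|\xi_1|+d)^{p-2}d$. Then $D(\xi_1,\xi_k)\approx\omega(d_k)d_k$, and $d\,\omega'(d)/\omega(d)$ lies between $1$ and $m$. The product is at least
\[
D(\xi_1,\xi_3)-C|c|\,\omega(d_3)d_2-C|c|\,\omega(d_2)d_3.
\]
Either $|c|d_2\le\theta d_3$ or $\omega(d_3)\le C_\theta|c|^{\min\{1,m\}}\omega(d_2)$. Likewise, either $|c|\omega(d_2)\le\theta\omega(d_3)$ or $d_3\le C_\theta|c|^{\min\{1,1/m\}}d_2$. Thus both mixed terms are at most $C\theta\omega(d_3)d_3+C_\theta|c|^{p_0}\omega(d_2)d_2$, and it remains to take $\theta$ small.
\end{proof}

The sets $Q_r$ are nested rectangles, so the Besicovitch covering theorem holds for their translates \cite[Chapter~I]{Guz}. Hence, if $\Sigma\ge0$ and $\nu$ are Radon measures and $g$ is the density of the absolutely continuous part of $\nu$ with respect to $\Sigma$, then
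\begin{equation}\label{eq:diff}
|\nu-g(z)\Sigma|(Q_r(z))=o\big(\Sigma(Q_r(z))\big)\quad\text{as }r\to0,\text{ for $\Sigma$-a.e. }z.
\end{equation}
We also use the Poincar\'e inequality in the form
\begin{equation}\label{eq:poincare}
\int_{\R^n}|v|^p\,dx\lesssim|\{v\ne0\}|^{p/n}\int_{\R^n}|\nabla v|^p\,dx,\qquad v\in W^{1,p}(\R^n).
\end{equation}

\section{Basic properties of weak solutions}

\begin{definition}
Let $f\in L^\infty(\Omega_T)$ and $c\in\{0,1\}$, with $f\ge0$ if $c=1$. A function $u$ is a \emph{weak solution} with datum $f$ and boundary value $c$ if $u-c\in L^p(I;W^{1,p}_0(\Omega))$, $u=c$ for $t<0$, and
\[
\partial_tU-\dive F=f\quad\text{in }\DD'(\Omega\times I),\qquad\text{where } U:=b(u),\quad F:=\A(\cdot,\nabla u).
\]
\end{definition}

We extend $f$ by zero and $u$ by $c$. The letters $U$ and $F$ keep this meaning when indices are attached.

Weak solutions exist, see \cite[Section~1]{AL} and \cite{Alt}. They obey the chain rule of \cite[Lemma~1.5]{AL}, which we use in the following form. If $\psi$ is bounded, Lipschitz and nondecreasing, and $H'=\psi b'$, then
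\begin{equation}\label{eq:scalar}
\partial_tH(u)-\dive(\psi(u)F)+\psi'(u)F\cdot\nabla u=\psi(u)f
\end{equation}
in $\DD'(\Omega\times I)$, and in $\DD'(\R^n\times I)$ if $\psi(c)=0$. It is obtained by applying the inequalities $\psi(s')(b(s)-b(s'))\le H(s)-H(s')\le\psi(s)(b(s)-b(s'))$ to difference quotients in time.

\begin{lemma}\label{lem:global}
Let $u$ be a weak solution with $\|f\|_1\le M$. Then $u$ is bounded, $U-c\in L^p(I;W_0^{1,p}(\Omega))$, and
\begin{equation}\label{eq:global}
\esssup_t\int_\Omega|U-c|\,dx\le M,\qquad\int_{\{|u-c|<k\}}|\nabla u|^p\,dz\lesssim kM\quad\text{for }k>0.
\end{equation}
If $c=0$, then $\|U\|_{\wL^{(n+p)/n}(\Omega_T)}+\|F\|_{\wL^{(n+p)/(n+m)}(\Omega_T)}\lesssim M$. If $c=1$, then $u\ge1$ and these quasinorms are bounded in terms of $M$ and $|\Omega_T|$.
\end{lemma}

\begin{proof}
The choice $\psi(s)=T_k(s-c)$ in \eqref{eq:scalar} gives the second inequality in \eqref{eq:global}, and the first as $k\to0$. If $c=1$, the choice $\psi(s)=\min\{T_1(s-1),0\}$ gives $u\ge1$. Truncations of $|b-c|^{q-2}(b-c)$ give $\|U(t)-c\|_q\le\int_0^T\|f(\tau)\|_q\,d\tau$ for large $q$, so $u$ is bounded. The Sobolev regularity of $U$ is now clear unless $p<2$ and $c=0$. In that case it follows from
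\[
\int_{\{0<|u|<1\}}|u|^{p(p-2)}|\nabla u|^p\,dz\lesssim M\sum_{i\ge0}2^{-i(p(p-2)+1)}=M\sum_{i\ge0}2^{-im^2}.
\]

Let $k>c$. Then $|\{|u(t)-c|>k\}|\lesssim Mk^{-m}$. Applying \eqref{eq:poincare} to $T_k((|u-c|-k)_+)$, we obtain $|\{|u-c|>2k\}|\lesssim(Mk^{-m})^{1+p/n}$. Consequently
\[
|\{|\nabla u|>\lambda\}|\lesssim kM\lambda^{-p}+(Mk^{-m})^{1+p/n},
\]
and we choose $k^{n+m}=\lambda^nM$.
\end{proof}

Let $u_1,\dots,u_d$ be weak solutions with data $f_i$ and boundary values $\mathbf c=(c_i)$. We write $\bU:=(U_1,\dots,U_d)$ and, for a function $\Psi$ of $d$ variables,
\[
\LL[\Psi]:=\partial_t\Psi(\bU)-\dive\sum_i\partial_i\Psi(\bU)F_i.
\]
By Lemma~\ref{lem:global}, the time mollifications of $U_i-c_i$ are uniformly bounded and converge in $L^p(W_0^{1,p})$, while their time derivatives converge in the dual space. It follows that $u_i\in C(I;L^p(\Omega))$ and that
\begin{equation}\label{eq:chain}
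\LL[\Psi]=\sum_i\partial_i\Psi(\bU)f_i-\sum_iF_i\cdot\nabla\big(\partial_i\Psi(\bU)\big)
\end{equation}
in $\DD'(\Omega\times I)$, provided $\Psi$ is $C^2$ near the closed convex hull of the range of $\bU$. If $\Psi$ and $\nabla\Psi$ vanish at $\mathbf c$, then \eqref{eq:chain} holds in $\DD'(\R^n\times I)$, and $\int_\Omega\Psi(\bU(t))\,dx$ equals the integral of its right-hand side over $\Omega\times(0,t)$.

The next lemma is a version of the compactness results of \cite{BG,BM}. As usual, the gradient of the limit is defined by $\nabla u:=\nabla T_k(u)$ on $\{|u|<k\}$.

\begin{lemma}\label{lem:compact}
Let $u^j$ be weak solutions with a common boundary value and data bounded in $L^1$. Along a subsequence, $u^j\to u$ and $\nabla u^j\to\nabla u$ almost everywhere, and $U^j\to U$ and $F^j\to F$ in $L^1(\Omega_T)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:global}, $U^j$ and $F^j$ are uniformly integrable. By \eqref{eq:global}, the spatial mollifications of $U^j$ approximate $U^j$ in $L^1$, uniformly in $j$. For a fixed mollifier they are locally bounded in $W^{1,1}$, by the equation. Hence a subsequence of $(U^j)$ converges in $L^1$ and almost everywhere.

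Fix a nonnegative $\beta\in C_0^\infty(\R\setminus\{0\})$. Let $h$ be smooth, with $h(0)=h'(0)=0$ and $\chi_{[-\delta,\delta]}\le h''\le\chi_{[-2\delta,2\delta]}$. We use \eqref{eq:chain} for $\beta(U^j)\beta(U^k)h(U^j-U^k)$. By \eqref{eq:global}, every term without $h''$ is $O(\delta)$. In the remaining term, $\nabla(U^j-U^k)=b'(u^j)\nabla(u^j-u^k)+O(\delta)|\nabla u^k|$. Therefore
\[
\int_{\{|U^j-U^k|\le\delta\}}\beta(U^j)\beta(U^k)D(\nabla u^j,\nabla u^k)\,dz\le C_\beta\delta.
\]
Moreover, $\int_{\{|u^j|<\gamma\}}|\nabla u^j|^p\lesssim\gamma$, and $u^j$ and $\nabla u^j$ are bounded in measure. Thus $(\nabla u^j)$ is a Cauchy sequence in measure. Its limit is $\nabla u$, since the truncations converge weakly. Vitali's theorem gives the convergence of $F^j$.
\end{proof}

We need one result from regularity theory. There is $\alpha=\alpha(n,p,L)>0$ such that, if $h$ is a weak solution whose datum vanishes in $Q_R(z)\subset\Omega\times I$, then
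\begin{equation}\label{eq:osc}
\osc_{Q_r(z)}h\lesssim\Big(\frac rR\Big)^\alpha\Big(\fint_{Q_R(z)}|h|^m\Big)^{1/m}\qquad\text{for }r\le R/2.
\end{equation}
This is the H\"older estimate for signed solutions of B\"ogelein, Duzaar and Liao \cite[Theorem~1.1]{BDL}, combined with the local maximum estimate for the subsolutions $h_\pm$; see \cite{KK,Tru}.

\section{Quotients of solutions and Kato's inequality}\label{sec:kato}

In this section $u_1$ and $u_2$ are weak solutions with boundary value $0$, and $u_3$ is a weak solution with boundary value $1$ and datum $f_3:=|f_1|+|f_2|$. Suppose that $\|f_3\|_1\le M$. For $i=1,2$ we set
\[
w_i:=\frac{u_i}{u_3},\quad a_i:=b(w_i),\quad J_i:=F_i-a_iF_3,\quad E_i:=J_i\cdot\nabla w_i=\frac{D(\nabla u_i,w_i\nabla u_3)}{u_3}\ge0.
\]
If $\Psi(\bU)=U_3G(\ba)$, where $\ba:=(a_1,a_2)$ and $G\in C^2(\R^2)$, then \eqref{eq:chain} becomes
\begin{equation}\label{eq:perspective}
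\LL[\Psi]=\nabla G(\ba)\cdot(f_1,f_2)+\big(G(\ba)-\ba\cdot\nabla G(\ba)\big)f_3-\sum_{i=1}^2J_i\cdot\nabla\big(\partial_iG(\ba)\big).
\end{equation}
The coefficient of $f_3$ is $\partial_3\Psi$. It is nonpositive when $G$ is convex and $G(0)=0$.

\begin{lemma}\label{lem:quotient}
For $i=1,2$ we have $|u_i|\le u_3$, and $\int\phi(w_i)E_i\,dz\le M\int_\R\phi\,ds$ for every Borel function $\phi\ge0$.
\end{lemma}

\begin{proof}
We take $G=g(a_i)$ with $g$ convex and $g(0)=g'(0)=0$. On $\{u_i\ne0\}$ the last sum in \eqref{eq:perspective} equals $g''(a_i)b'(w_i)E_i\ge0$. On $\{u_i=0\}$ both this sum and $E_i$ vanish almost everywhere. For $g(a)=(|a|-1)_+^3$ we have $g-ag'\le-|g'|$. Hence $\LL[\Psi]\le0$, and so $|a_i|\le1$. For general $g$ we obtain $\int g''(a_i)b'(w_i)E_i\,dz\le M\|g''\|_1$. This is the second claim for $\phi\in C_0(\R\setminus\{0\})$, and the general case follows.
\end{proof}

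By a \emph{gauge} we mean a convex, positively $1$-homogeneous function $\Phi$ on $\R^2$ which away from the origin is positive and smooth and has a nonzero Hessian. The basic example is
\[
\Phi_\eta(\ba):=\big((a_1-a_2)^2+\eta^2(a_1+a_2)^2\big)^{1/2},\qquad0<\eta<1.
\]
We remove the corner at the origin gradually, over many scales. Fix a smooth nondecreasing function $\sigma$ with $\sigma=0$ on $(-\infty,0]$, $\sigma>0$ on $(0,\infty)$ and $\sigma=1$ on $[1,\infty)$. For a positive integer $N$ let
\begin{equation}\label{eq:PsiN}
h_N(\lambda):=\int_0^\lambda\sigma\Big(2+\frac{\log s}N\Big)\,ds,\qquad\Psi_N(\bU):=U_3\,h_N(\Phi(\ba)).
\end{equation}
Then $h_N$ is convex, $\lambda h_N''(\lambda)\lesssim1/N$ and $h_N=0$ on $[0,e^{-2N}]$. For $\lambda\ge e^{-N}$ we have $h_N(\lambda)=\lambda-\tau_N$, where $0\le\tau_N\le e^{-N}$.

\begin{proposition}\label{prop:entropy}
Let $\Phi$ be a gauge. Then
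\[
\LL[\Psi_N]\le\Phi(f_1,f_2)+R_N\quad\text{in }\DD'(\R^n\times I),
\]
where $R_N\ge0$ and $\|R_N\|_1\le\delta_NM$. The numbers $\delta_N$ depend only on $N$, $\Phi$, $p$ and $L$, and tend to zero as $N\to\infty$.
\end{proposition}

\begin{proof}
We use \eqref{eq:perspective} with $G=h_N\circ\Phi$. The terms containing the data are at most $\Phi(f_1,f_2)$. The last sum equals $h_N'(\Phi)X+h_N''(\Phi)Y$, where
\[
X:=\sum_{i,k}\partial_i\partial_k\Phi\,J_i\cdot\nabla a_k,\qquad Y:=\Big(\sum_i\partial_i\Phi\,J_i\Big)\cdot\Big(\sum_k\partial_k\Phi\,\nabla a_k\Big).
\]
Let $R_N$ be its negative part. On $\{u_i=0\}$ we have $J_i=\nabla a_i=0$ almost everywhere, so $R_N=0$ there. By symmetry it suffices to consider the set where $0<s:=|u_2/u_1|\le1$.

With $\xi_i:=\nabla u_i/u_i$, homogeneity gives
\[
J_i=U_3a_i\big(\A(\xi_i)-\A(\xi_3)\big),\qquad\nabla a_i=ma_i(\xi_i-\xi_3).
\]
The Hessian of $\Phi$ is $\kappa\,\ba^\perp\otimes\ba^\perp$ with $\kappa\approx|a_1|^{-3}$. Hence
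\[
X=m\kappa U_3a_1^2a_2^2D(\xi_1,\xi_2)\approx|U_1|s^{2m}D(\xi_1,\xi_2).
\]
By Euler's identity, $Y$ is $mU_3\Phi^2$ times the product in Lemma~\ref{lem:algebra}(c), with $c=a_2\partial_2\Phi/\Phi=O(s^m)$. Since $U_3\Phi\approx|U_1|$, we conclude that
\begin{equation}\label{eq:XY}
h_N'X+h_N''Y\ge\big(C^{-1}s^{2m}h_N'-C\Phi h_N''\big)W,\qquad W:=|U_1|s^{mp_0}D(\xi_1,\xi_2).
\end{equation}

Next we estimate $W$. We have $|U_i|D(\xi_i,\xi_3)=E_i/|w_i|$. Thus Lemma~\ref{lem:algebra}(a) gives
\[
W\lesssim s^\beta\Big(\frac{E_1}{|w_1|}+\frac{E_2}{|w_2|}\Big),\qquad\beta:=m(p_0-1)>0.
\]
On the set $\{\lambda\le\Phi\le e\lambda\}$ we have $|w_1|\approx\lambda^{1/m}$ and $s\approx\lambda^{-1/m}|w_2|$. By Lemma~\ref{lem:quotient},
\begin{equation}\label{eq:layer}
\int_{\{\lambda\le\Phi\le e\lambda,\ 0<s\le\theta\}}W\,dz\lesssim\theta^\beta M\qquad\text{for }\lambda>0,\ 0<\theta\le1.
\end{equation}

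By \eqref{eq:XY}, $R_N\lesssim W/N$, and $R_N$ vanishes outside $\{e^{-2N}\le\Phi\le e^{-N}\}$. This set consists of $N$ layers as in \eqref{eq:layer}, so $\int_{\{s\le\theta\}}R_N\lesssim\theta^\beta M$. If $s>\theta$ and $R_N>0$, then $h_N'(\Phi)\lesssim\theta^{-2m}/N$. For fixed $\theta$ this happens in only $o(N)$ of the layers, because $\sigma>0$ on $(0,\infty)$. Hence $\|R_N\|_1\lesssim(\theta^\beta+o(1))M$, and $\theta$ is arbitrary.
\end{proof}

\begin{theorem}\label{thm:kato}
Weak solutions $u_1,u_2$ with boundary value $0$ satisfy
\[
\partial_t(U_1-U_2)_+-\dive\big(\chi_{\{u_1>u_2\}}(F_1-F_2)\big)\le(f_1-f_2)_+\quad\text{in }\DD'(\R^n\times I).
\]
Any two weak solutions with the same boundary value $c\in\{0,1\}$ satisfy
\begin{equation}\label{eq:contraction}
\sup_t\int_\Omega|U_1-U_2|\,dx\le\|f_1-f_2\|_1.
\end{equation}
\end{theorem}

\begin{proof}
We apply Proposition~\ref{prop:entropy} to the gauge $\Phi=\frac12(\Phi_\eta+(1-\eta)(a_1-a_2))$. We let $N\to\infty$, using $|\partial_3\Psi_N|\le e^{-N}$, and then $\eta\to0$. On $\{u_1=u_2\}$ the flux tends to zero, since there $F_1=F_2$ almost everywhere and $|\partial_1\Phi+\partial_2\Phi|\le\eta$. This proves the first claim, and \eqref{eq:contraction} for $c=0$.

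If $c=1$, then $u_1,u_2\ge1$ and $f_2\ge0$. We use \eqref{eq:chain} for $\Psi=U_2\,g(U_1/U_2)$, where $g(a)=((a-1)^2+\delta^2)^{1/2}-\delta$. As in Lemma~\ref{lem:quotient},
\[
\LL[\Psi]\le g'\cdot(f_1-f_2)+\big(g-(a-1)g'\big)f_2\le|f_1-f_2|,
\]
and we let $\delta\to0$.
\end{proof}

\section{Local estimates for small data}\label{sec:local}

For $\lambda\ne0$ and $r>0$ the substitution
\begin{equation}\label{eq:scaling}
u\mapsto\lambda u(x_0+rx,t_0+r^pt)
\end{equation}
preserves the form of the equation and the constant $L$. It multiplies the mass of the datum by $|\lambda|^mr^{-n}$. In this section we only use \eqref{eq:scalar} and \eqref{eq:chain} in the interior, so the results apply to rescaled solutions, and in particular to $-u$.

We assume that $\overline{Q_5}$ lies in the domain of the equation. We call $u$ an \emph{$\epsilon$-limit} if it is a limit of rescaled weak solutions in the sense of Lemma~\ref{lem:compact} and $\limsup_j\int_{Q_5}|f^j|\le\epsilon$, where $\epsilon>0$. We denote
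\[
Y(l,\varrho):=\int_{Q_\varrho\cap\{u>l\}}(1+|U|+|F|)\,dz.
\]

\begin{lemma}\label{lem:local}
Let $u$ be an $\epsilon$-limit, $|l|\le3$, $0<d\le1$, $2\le\varrho\le5$ and $y:=Y(l,\varrho)+\epsilon$. There is $\nu=\nu(n,p)$ such that
\begin{align}
\int_{Q_{\varrho-d/2}\cap\{l<u<l+k\}}|\nabla u|^p\,dz&\lesssim d^{-1}ky&&\text{for }k>0,\label{eq:loc1}\\
Y(l+k,\varrho-d)&\lesssim d^{-\nu}k^{-m/n}\big(y^{1+1/n}+y^{1+p/n}\big)&&\text{for }k\ge d.\label{eq:loc2}
\end{align}
\end{lemma}

\begin{proof}
It suffices to consider weak solutions. Indeed, the inequalities then pass to the limit at levels with $|\{u=l\}|=0$, and other levels can be approximated from above. The exponent $\nu$ may increase from line to line.

We use \eqref{eq:scalar} with $\psi(s)=T_k((s-l)_+)$, $H(l)=0$ and a cut-off function between $Q_{\varrho-d/2}$ and $Q_\varrho$. This gives \eqref{eq:loc1}, and the same bound for the integral of $H(u)$ over almost every time slice of $Q_{\varrho-d/2}$. Let $k\ge d/2$. On $\{u>l+k\}$,
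\[
H(u)\ge\tfrac k2\big(b(l+k)-b(l+\tfrac k2)\big)\gtrsim d^{p}k^p.
\]
Hence the time slices of $Q_{\varrho-d/2}\cap\{u>l+k\}$ have measure $\lesssim d^{-\nu}yk^{-m}$. Let $v$ be the product of $T_k((u-l-k)_+)$ and a cut-off function between $Q_{\varrho-d}$ and $Q_{\varrho-d/2}$. Then $\int|\nabla v|^p\lesssim d^{-\nu}ky$, and \eqref{eq:poincare} yields
\[
|Q_{\varrho-d}\cap\{u>l+2k\}|\lesssim d^{-\nu}(yk^{-m})^{1+p/n}.
\]
Now let $k\ge d$, and consider the set $Q_{\varrho-d}\cap\{l+k<u\le l+2k\}$. The integral of $1+|U|$ over it is $\lesssim d^{-\nu}y^{1+p/n}k^{-mp/n}$. By H\"older's inequality and \eqref{eq:loc1}, that of $|F|$ is $\lesssim d^{-\nu}y^{1+1/n}k^{-m/n}$. We obtain \eqref{eq:loc2} by replacing $k$ with $2^ik$ and summing over $i\ge0$.
\end{proof}

De Giorgi's iteration now gives a bound which is superlinear in the data.

\begin{corollary}\label{cor:superlinear}
For $0<\gamma<1$ there is $\delta>0$ with the following property. If $u$ is an $\epsilon$-limit, $\epsilon\le1$, $|c|\le1$ and $Y(c+\gamma/2,4)\le\delta$, then $Y(c+\gamma,3)\le C_\gamma\epsilon^{1+1/n}$.
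\end{corollary}

\begin{proof}
Let $Y_i:=Y(c+\frac34\gamma-2^{-i-2}\gamma,\ \frac72+2^{-i-1})$ for $i\ge0$. Suppose that $Y_i>\epsilon$ for all $i$. Then \eqref{eq:loc2} with $k=d=2^{-i-3}\gamma$ gives $Y_{i+1}\le C_\gamma C^iY_i^{1+1/n}$. If $\delta$ is small, this implies $Y_i\to0$, a contradiction. Hence $Y(c+\frac34\gamma,\frac72)\le\epsilon$, and one more application of \eqref{eq:loc2} completes the proof.
\end{proof}

We must also control the gradient of one solution on the exceptional set of another.

\begin{lemma}\label{lem:hardy}
Let $u_1$ and $u_3$ be $\epsilon$-limits, $0<\gamma<\frac1{10}$ and $c_3:=1$. Suppose that $c_1=0$ or $4\gamma<|c_1|\le1$. Then
\[
\int_{Q_2\cap\{|u_1-c_1|>3\gamma,\ |u_3-1|<2\gamma\}}|\nabla u_3|^p\,dz\le C_\gamma\big(Z(\gamma)+\epsilon\big),
\]
where
\[
Z(\gamma):=\sum_{i}\int_{Q_3\cap\{|u_i-c_i|>\gamma\}}(1+|U_i|+|F_i|)\,dz.
\]
\end{lemma}

\begin{proof}
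By Fatou's lemma it suffices to prove the claim for weak solutions, with $Z(2\gamma)$ on the right. Denote
\[
A_1:=\{2\gamma<|u_1-c_1|<3\gamma\},\qquad A_3:=\{2\gamma<|u_3-1|<\tfrac12\}.
\]
By \eqref{eq:loc1} for $\pm u_i$,
\begin{equation}\label{eq:transition}
\int_{Q_{5/2}\cap A_i}|\nabla u_i|^p\,dz\lesssim Z(2\gamma)+\epsilon,\qquad i=1,3.
\end{equation}

Let $\phi=\phi(U_1)\in[0,1]$ be a smooth function which is $0$ when $|u_1-c_1|\le2\gamma$ and $1$ when $|u_1-c_1|\ge3\gamma$. Since $|u_1|\ge\gamma$ on $A_1$, we have $|\nabla(\phi(U_1))|\lesssim|\nabla u_1|\chi_{A_1}$. Let $B=B(U_3)$ be smooth, with $B=0$ when $|u_3-1|\ge\frac12$ and $B''\ge1$ when $|u_3-1|\le2\gamma$. Fix an integer $q\ge\max\{p,p'\}$ and a cut-off function $\zeta$ between $Q_2$ and $Q_{5/2}$. We test \eqref{eq:chain} for $\Psi=\phi^qB$ with $\zeta^q$, and write
\[
P:=\int_{\{|u_3-1|<1/2\}}(\zeta\phi)^q|\nabla u_3|^p\,dz.
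\]
The term $\int(\zeta\phi)^qB''F_3\cdot\nabla U_3$ is at least $C^{-1}P-C\int_{Q_{5/2}\cap A_3}|\nabla u_3|^p$. The data contribute $O(\epsilon)$. All other integrands vanish outside $Q_{5/2}\cap\{|u_1-c_1|>2\gamma,\ |u_3-1|<\frac12\}$, and in this set they are bounded by a multiple of
\[
1+|\nabla u_1|^p\chi_{A_1}+(\zeta\phi)^{q-1}\Big[(1+|\nabla u_1|\chi_{A_1})|\nabla u_3|^{m}+|\nabla u_1|^{m}\chi_{A_1}|\nabla u_3|\Big].
\]
Since $q-1\ge\max\{q/p,q/p'\}$, Young's inequality allows us to absorb the factors $\nabla u_3$ into $P$. The claim then follows from \eqref{eq:transition}.
\end{proof}

\section{Densities of the limit measures}\label{sec:density}

Let $f_1^j,f_2^j\in L^\infty(\Omega_T)$ converge tightly to the same measure $\mu$. Let $u_1^j,u_2^j,u_3^j$ be weak solutions as in Section~\ref{sec:kato}, and let $\|f_3^j\|_1\le M$. We pass to a subsequence such that $u_i^j\to u_i$ as in Lemma~\ref{lem:compact} and $f_3^j\to\Sigma$ weakly as measures on $\R^n\times I$. By tightness, $\Sigma$ is carried by $\Omega\times I$. In this set $2|\mu|\le\Sigma$ and
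\begin{equation}\label{eq:limit-eq}
\partial_tU_i-\dive F_i=\mu\quad(i=1,2),\qquad\partial_tU_3-\dive F_3=\Sigma.
\end{equation}
From now on $w_i$, $\ba$, $E_i$ and $\LL[\Psi]$ refer to the limits. We have $u_3\ge\max\{1,|u_1|,|u_2|\}$, and $E:=E_1+E_2\in L^1$ by Lemma~\ref{lem:quotient} and Fatou's lemma. By \eqref{eq:global} the functions $|\nabla u_i^j|/u_3^j$ are bounded in $L^p$, so $w_i\in L^p(I;W^{1,p}_0(\Omega))$. Lemma~\ref{lem:algebra}(b) gives
\begin{equation}\label{eq:grad-w}
u_3|\nabla w_i|=|\nabla u_i-w_i\nabla u_3|\le\theta|\nabla u_3|+C_\theta(u_3E)^{1/p}\qquad\text{for }\theta>0.
\end{equation}

Fix $0<\eta<1$, and define $\Psi_N$ by \eqref{eq:PsiN} with $\Phi=\Phi_\eta$. We restrict $N$ to the powers of $3$, so that the intervals $[e^{-2N},e^{-N}]$ are disjoint. By Proposition~\ref{prop:entropy},
\begin{equation}\label{eq:limit-entropy}
\LL[\Psi_N]\le2\Sigma+R_N\quad\text{in }\DD'(\R^n\times I),
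\end{equation}
where $R_N$ is now a nonnegative measure of mass at most $\delta_NM$. In particular, $\LL[\Psi_N]$ is a signed Radon measure. Let $g_N$ be the density of its absolutely continuous part with respect to $\Sigma$. The constant $2$ in \eqref{eq:limit-entropy} does not reflect the fact that the two sequences of data have the same limit. The following theorem does.

\begin{theorem}\label{thm:density}
For $\Sigma$-almost every $z_0$, the inequality $g_N(z_0)\le2\eta$ holds for all $N$ with at most one exception.
\end{theorem}

We fix $z_0\in\Omega\times I$ in the support of $\Sigma$ such that \eqref{eq:diff} holds for each $\LL[\Psi_N]$, for Lebesgue measure and for $E\,dz$. With a finite Borel representative of $E$, the last two give
\begin{equation}\label{eq:point}
\frac{|Q_r(z_0)|}{\Sigma(Q_r(z_0))}\to g_0<\infty,\qquad\frac1{\Sigma(Q_r(z_0))}\int_{Q_r(z_0)}E\,dz\to E(z_0)g_0.
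\end{equation}
Let $\kappa:=\alpha m/2$, with $\alpha$ from \eqref{eq:osc}, and set
\[
K(r):=\fint_{Q_r(z_0)}\Big(U_3+r^m\sum_{i=1}^3|F_i|\Big)\,dz\ge1.
\]

\begin{lemma}\label{lem:radii}
There is a sequence of radii $r\to0$ such that, for every $\Lambda\ge1$, eventually
\[
K(\Lambda r)\le2\Lambda^\kappa K(r)\quad\text{and}\quad\Sigma(Q_{\Lambda r}(z_0))\le C_\Lambda\Sigma(Q_r(z_0)).
\]
\end{lemma}

\begin{proof}
Let $P(r):=r^{-\kappa}K(r)\,\Sigma(Q_r(z_0))^{\kappa/(n+p+1)}$ for $r\le r_0$, where $Q_{r_0}(z_0)\subset\Omega\times I$. This function is bounded on each interval $[r_1,r_0]$, and tends to infinity as $r\to0$ by \eqref{eq:point}. So there are arbitrarily small $r$ with $P\le2P(r)$ on $[r,r_0]$. The first inequality follows because $\Sigma(Q_r(z_0))$ is nondecreasing, and the second because $K(\Lambda r)\ge\Lambda^{-n-p}K(r)$.
\end{proof}

For these radii we rescale by \eqref{eq:scaling} with $\lambda=K(r)^{-1/m}$. \emph{In the rest of this section all functions and measures are the rescaled ones, and limits are taken as $r\to0$.} The measures $\mu$, $\Sigma$, $E\,dz$ and $\LL[\Psi]$, for $1$-homogeneous $\Psi$, all transform in the same way. With $S:=U_3+\sum_i|F_i|$ and $\epsilon:=\Sigma(Q_6)$ we have
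\begin{equation}\label{eq:normal}
\fint_{Q_1}S=1,\qquad\fint_{Q_\Lambda}S\le2\Lambda^\kappa,\qquad\Sigma(Q_\Lambda)\le C_\Lambda\Sigma(Q_1).
\end{equation}
The functions $u_i$ are $\epsilon$-limits, and $\epsilon\lesssim1$ by \eqref{eq:limit-eq}. Lemma~\ref{lem:local}, applied to $\pm u_i$ with $l=0$, shows that $S$ is uniformly integrable on $Q_4$ and that
\begin{equation}\label{eq:small-values}
\int_{Q_4\cap\{u_3\le\gamma\}}S\,dz\lesssim\gamma^m+\gamma^{1/p'}\qquad\text{for }\gamma>0.
\end{equation}
We fix a cut-off function $\zeta=\varphi(x)\vartheta(t)$ between $Q_1$ and $Q_2$, with $\varphi,\vartheta\ge0$. Then $\langle\Sigma,\zeta\rangle\approx\epsilon$, and by \eqref{eq:diff}
\begin{equation}\label{eq:gN}
g_N(z_0)=\lim\frac{\langle\LL[\Psi_N],\zeta\rangle}{\langle\Sigma,\zeta\rangle}.
\end{equation}
We may assume that $\epsilon$ converges. Theorem~\ref{thm:density} is then a consequence of the next two lemmas.

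\begin{lemma}\label{lem:large}
If $\lim\epsilon>0$, then $g_N(z_0)\le\eta$ for all $N$.
\end{lemma}

\begin{proof}
Since $K(r)\ge1$, the original measure of $Q_r(z_0)$ is at least a constant times $r^n$. Thus $g_0=0$ in \eqref{eq:point}, and so $\int_{Q_2}E\to0$.

We first show that $\ba$ is nearly independent of $x$. Let $0<\lambda<1/e$. We use \eqref{eq:scalar} for $u_3^j$ with $\psi(s)=-(s_++\lambda)^{-m}$, $H(0)=0$ and the $p$th power of a cut-off function between $Q_2$ and $Q_3$. Here $\psi f_3^j\le0$ and $|H(s)|\lesssim\log\frac1\lambda+s^m$ for $s>0$. By Young's inequality and Fatou's lemma,
\[
\int_{Q_2}|\nabla\log(u_3+\lambda)|^p\,dz\lesssim\log\tfrac1\lambda.
\]
Hence the function $\phi:=\min\{1,\,2\log_+(u_3/\lambda)/\log\frac1\lambda\}$, which vanishes on $\{u_3\le\lambda\}$ and equals $1$ on $\{u_3\ge\sqrt\lambda\}$, satisfies $\int_{Q_2}|\nabla\phi|\lesssim(\log\frac1\lambda)^{-1/p'}$. For fixed $\lambda$, \eqref{eq:grad-w} shows that $\int_{Q_2}\phi|\nabla w_i|\to0$. If a prime denotes the value at a second point $(x',t)$, then
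\[
\phi\phi'|w_i-w_i'|\le|\phi w_i-\phi'w_i'|+|\phi-\phi'|.
\]
We apply Poincar\'e's inequality to $\phi w_i$ and $\phi$ on the time slices of $Q_2$, and let first $r\to0$ and then $\lambda\to0$. It follows that, for every $\gamma>0$,
\begin{equation}\label{eq:double}
\iiint_{\{u_3>\gamma,\ u_3'>\gamma\}}|\ba-\ba'|\,dx\,dx'\,dt\to0,
\end{equation}
where both points range over $Q_2$.

Let $\by(t):=\int\varphi\,\bU\,dx$ and $\bar\ba:=(y_1,y_2)/y_3$. Then $y_3|\ba-\bar\ba|\le\int\varphi(x')U_3'|\ba-\ba'|\,dx'$. By \eqref{eq:double} and the uniform integrability of $U_3$, the integral of $y_3|\ba-\bar\ba|$ over $Q_2\cap\{u_3>\gamma\}$ tends to zero. Moreover, $Q_2\cap\{u_3>\gamma,\ \varphi>\gamma,\ y_3<\delta\}$ has measure $\lesssim\delta\gamma^{-p}$ for every $\delta>0$. Hence $|\ba-\bar\ba|\chi_{\{u_3>\gamma,\,\varphi>\gamma\}}\to0$ in measure on $Q_2$. By \eqref{eq:small-values} and uniform integrability,
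\[
\int_{Q_2\cap\{\varphi>0\}}S\,|\ba-\bar\ba|\,dz\to0.
\]

Both $\Psi_N/U_3$ and $\nabla\Psi_N$ are Lipschitz functions of $\ba$. With $q_i(t):=\int F_i\cdot\nabla\varphi\,dx$ we therefore have
\begin{equation}\label{eq:one-d}
\langle\LL[\Psi_N],\zeta\rangle=\int\Big(-\Psi_N(\by)\,\partial_t\vartheta+\vartheta\,\nabla\Psi_N(\by)\cdot\mathbf q\Big)\,dt+o(1).
\end{equation}
By \eqref{eq:limit-eq}, $\partial_t\by+\mathbf q=(\nu,\nu,\nu_3)$, where $\nu$ and $\nu_3$ are the projections of $\varphi\mu$ and $\varphi\Sigma$ to the time axis. We have
\[
2|\nu|\le\nu_3,\qquad|\partial_1\Psi_N+\partial_2\Psi_N|\le\Phi_\eta(1,1)=2\eta,\qquad\partial_3\Psi_N\le0.
\]
For fixed $r$ the function $y_3$ is bounded away from zero. Mollifying in $t$ and using the ordinary chain rule, we find that the integral in \eqref{eq:one-d} is at most $\eta\langle\Sigma,\zeta\rangle$. Since $\langle\Sigma,\zeta\rangle$ is bounded away from zero, the claim follows from \eqref{eq:gN}.
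\end{proof}

\begin{lemma}\label{lem:small}
If $\lim\epsilon=0$, then $g_N(z_0)\le2\eta$ for all $N$ with at most one exception.
\end{lemma}

\begin{proof}
We begin by showing that the solutions are nearly constant. Fix $\Lambda\ge8$ and $i\in\{1,2,3\}$. Let $h$ be the weak solution obtained from $u_i^j$ by replacing its datum with zero in $Q_\Lambda$. If $j$ is large, then \eqref{eq:contraction} and \eqref{eq:normal} give
\[
\int_{Q_\Lambda}|U_i-b(h)|\,dz\le C_\Lambda\epsilon.
\]
For small $r$ it follows that $\fint_{Q_\Lambda}|h|^m\le3\Lambda^\kappa$, and then $\osc_{Q_4}h\lesssim\Lambda^{-\alpha/2}$ by \eqref{eq:osc}. Now $\Lambda$ is arbitrary and $U_i$ is bounded in $L^1(Q_4)$. So, along a subsequence, each $u_i$ converges in measure on $Q_4$ to a constant $c_i$, and $|c_i|\le c_3$. If $c_3$ were zero, then \eqref{eq:small-values} and uniform integrability would contradict $\fint_{Q_1}S=1$. After a further multiplication by a constant we may assume that $c_3=1$.

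Let $\gamma>0$ be small and $\mathcal B:=Q_2\cap\{\max_i|u_i-c_i|>3\gamma\}$. We claim that
\begin{equation}\label{eq:negligible}
\int_{\mathcal B}S\,dz=o(\epsilon).
\end{equation}
By convergence in measure and uniform integrability, Corollary~\ref{cor:superlinear} eventually applies to $\pm u_i$ and $\pm c_i$. Thus
\[
\sum_{i=1}^3\int_{Q_3\cap\{|u_i-c_i|>\gamma\}}(1+|U_i|+|F_i|)\,dz=o(\epsilon).
\]
In particular $|\mathcal B|+\int_{\mathcal B}U_3=o(\epsilon)$, and the integral of $|F_3|$ over $\mathcal B\cap\{|u_3-1|>\gamma\}$ is $o(\epsilon)$. On the rest of $\mathcal B$ we use H\"older's inequality and Lemma~\ref{lem:hardy}, for $u_1$ and for $u_2$. These bound the integral of $|F_3|$ by $C|\mathcal B|^{1/p}\epsilon^{1/p'}=o(\epsilon)$. Finally, $\int_{Q_2}E=O(\epsilon)$ by \eqref{eq:point}. Hence, for $i=1,2$, \eqref{eq:grad-w} gives
\[
\int_{\mathcal B}|F_i|\lesssim\int_{\mathcal B}|F_3|+\Big(\int_{Q_2}E\Big)^{1/p'}\Big(\int_{\mathcal B}U_3\Big)^{1/p}=o(\epsilon).
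\]
This proves \eqref{eq:negligible}.

Let $\ba^0:=(b(c_1),b(c_2))$. Suppose that $\Psi$ vanishes near $(\ba^0,1)$, and that $|\Psi|\lesssim U_3$ and $|\nabla\Psi|\lesssim1$ when $|U_1|,|U_2|\le U_3$. Then \eqref{eq:negligible}, with $\gamma$ small enough, implies that
\begin{equation}\label{eq:locality}
\langle\LL[\Psi],\zeta\rangle=o(\epsilon).
\end{equation}
For all $N$ but at most one, $\Phi_\eta(\ba^0)\notin[e^{-2N},e^{-N}]$. If $\Phi_\eta(\ba^0)<e^{-2N}$, then \eqref{eq:locality} applies to $\Psi_N$, and $g_N(z_0)=0$.

Suppose then that $\Phi_\eta(\ba^0)>e^{-N}$. Now \eqref{eq:locality} applies to $\Psi_N-\Phi_\eta(U_1,U_2)+\tau_NU_3$. Since $\LL[U_3]=\Sigma\ge0$, we obtain
\begin{equation}\label{eq:to-gauge}
\langle\LL[\Psi_N],\zeta\rangle\le\langle\LL[\Phi_\eta],\zeta\rangle+o(\epsilon).
\end{equation}
Here and below, gradients are taken to be zero where they do not exist. We write $\Phi_\eta$ as an average of piecewise linear functions:
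\[
\Phi_\eta=\frac12\int_0^\pi|\ell_\theta|\,d\theta,\qquad\ell_\theta:=(U_1-U_2)\cos\theta+\eta(U_1+U_2)\sin\theta.
\]
By Fubini's theorem, $\LL[\Phi_\eta]=\frac12\int_0^\pi\LL[\,|\ell_\theta|\,]\,d\theta$.

Each $\ell_\theta$ has the form $b(\lambda_1u_1)-b(\lambda_2u_2)$ with $|b(\lambda_i)|\le2$. Theorem~\ref{thm:kato} for the weak solutions $\lambda_1u_1^j$ and $\lambda_2u_2^j$ therefore gives, in the limit,
\begin{equation}\label{eq:corner}
\LL[\,|\ell_\theta|\,]\le2\Sigma.
\end{equation}
The fluxes converge also on $\{\lambda_1u_1=\lambda_2u_2\}$, because $\A(\lambda_1\nabla u_1)=\A(\lambda_2\nabla u_2)$ almost everywhere in this set.

Since $\ba^0\ne0$, we have $\ell_\theta(\ba^0)\ne0$ for all $\theta\in[0,\pi)$ but one. For such $\theta$, \eqref{eq:locality} applies to one of $|\ell_\theta|\pm\ell_\theta$. By \eqref{eq:limit-eq}, $\LL[\ell_\theta]=2\eta\mu\sin\theta$. Hence
\[
\limsup\frac{\langle\LL[\,|\ell_\theta|\,],\zeta\rangle}{\langle\Sigma,\zeta\rangle}\le\eta.
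\]
By \eqref{eq:corner} these quotients are at most $2$, so Fatou's lemma allows us to integrate in $\theta$. Together with \eqref{eq:gN} and \eqref{eq:to-gauge} this yields $g_N(z_0)\le\frac\pi2\eta\le2\eta$.
\end{proof}

\section{The measure data problem}

We return to the original variables. Uniqueness now follows by integrating the density estimate.

\begin{theorem}\label{thm:unique}
In the setting of Section~\ref{sec:density}, $u_1=u_2$ almost everywhere.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:density}, the sets $B_N:=\{g_N>2\eta\}$ are disjoint up to $\Sigma$-null sets. Hence $\Sigma(B_N)\to0$. By \eqref{eq:limit-entropy}, the part of $\LL[\Psi_N]$ which is singular with respect to $\Sigma$ is bounded above by that of $R_N$. Using \eqref{eq:limit-entropy} also on $B_N$, we find that
\[
\LL[\Psi_N]\le2\eta\Sigma+2\chi_{B_N}\Sigma+R_N\quad\text{in }\R^n\times I.
\]
The function $\Psi_N(\bU)$ and its flux vanish outside $\Omega_T$. Test functions which depend only on $t$ in $\overline\Omega$ therefore give
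\[
\int_\Omega\Psi_N(\bU(t))\,dx\le2\eta M+2\Sigma(B_N)+\delta_NM\qquad\text{for a.e. }t.
\]
On the other hand, $\Psi_N(\bU)\ge|U_1-U_2|-e^{-N}U_3$. Letting $N\to\infty$, we obtain $\int_\Omega|U_1-U_2|\,dx\le2\eta M$ for almost every $t$. The claim follows since $\eta$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\varrho_\delta\ge0$ be a mollifier supported in $B(0,\delta)\times(0,\delta)$, and let $\mu^\delta$ be the restriction of $\varrho_\delta*\mu$ to $\Omega_T$. Then $\mu^\delta\to\mu$ tightly, so a SOLA exists by Lemma~\ref{lem:compact}. The same lemma shows that it solves the equation in the sense of distributions. It is unique by Theorem~\ref{thm:unique}. By compactness and uniqueness, (a) holds when the $\mu_j$ are bounded functions.

For general $\mu_j$ we choose $\delta_j\to0$ so fast that the functions $U$ and $F$ belonging to $\mu_j^{\delta_j}$ and to $\mu_j$ differ by less than $1/j$ in $L^1$. Since $\mu_j^{\delta_j}\to\mu$ tightly, (a) follows.

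The integral of $(\mu^\delta-\nu^\delta)_+$ over $\Omega\times(0,t)$ is at most $(\mu-\nu)_+(\Omega\times[0,t])$. Thus (b) follows from Theorem~\ref{thm:kato}. Part (c) follows from Lemma~\ref{lem:global} and Fatou's lemma.
\end{proof}

Neither weak space in Theorem~\ref{thm:main}(c) can be replaced with the corresponding Lebesgue space, whatever the coefficients are.

\begin{example}
Let $\mu$ be the Dirac measure at $z_0\in\Omega_T$, and rescale $u_\mu$ by \eqref{eq:scaling} with $\lambda=r^{n/m}$. The rescaled functions satisfy $\partial_tU_r-\dive F_r=\delta_0$. They also satisfy (c) and \eqref{eq:global} with constants independent of $r$, so $U_r$ and $F_r$ are locally bounded in $L^q$ for some $q>1$.

If $U\in L^{(n+p)/n}$, then $u_r\to0$ locally in measure as $r\to0$. By \eqref{eq:global} the same holds for $F_r$. Thus $U_r,F_r\to0$ in $L^1_{\rm loc}$, which contradicts the equation. If $F\in L^{(n+p)/(n+m)}$, then $F_r\to0$ in $L^1_{\rm loc}$. A weak limit of $U_r$ is then a locally integrable function whose time derivative is $\delta_0$, which is again impossible.
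\end{example}

In an arbitrary open set one has to prevent the data from escaping to the boundary.

\begin{example}
Let $p\le n$, let $B$ be the unit ball and $\Omega:=B\setminus\{0\}$. Then $W^{1,p}_0(\Omega)=W_0^{1,p}(B)$, so the weak solutions in the two sets coincide. Let $f_j$ be mollifications of the Dirac measure at $(0,T/2)$. They are bounded in $L^1$ and tend to zero in $\DD'(\Omega\times I)$. By Theorem~\ref{thm:main} in $B$, the corresponding weak solutions converge to a nonzero function.
\end{example}

\end{document}
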